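\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{var}}
\newcommand{\Ent}{\mathrm{ent}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\lV}{\mathsf{V}}
\newcommand{\lN}{\mathsf{N}}

\title{The Mixing Exponent of the Edge-Flip Markov Chain\\ for Unbiased Dyadic Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\normalsize
We show that the mixing time and the relaxation time of the edge-flip Markov chain on dyadic tilings of size $n$ agree up to a constant factor, and that both equal $n^{z+o(1)}$ for an exponent $z$ with $2.20<z<2.46$. The best previous bounds, due to Cannon, Levin, and Stauffer, were $O(n^{4.09})$ for the relaxation time, $O(n^{5.09})$ for the mixing time, and $\Omega(n^{1.38})$ for both. We reduce both times to a single effective resistance, which we bound above by a recursive flow and below by a recursive test function. The exponent exists because this resistance is nearly submultiplicative.
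\end{abstract}

\section{Introduction}

Call an interval \emph{dyadic} if it arises from $[0,1]$ by repeated halving, and call a product of two such intervals a \emph{dyadic rectangle}. For $n=2^k$, a \emph{dyadic tiling of size $n$} divides the unit square into $n$ dyadic rectangles of area $1/n$. In each step, the \emph{edge-flip Markov chain} picks a random side of a random tile. If that side separates two tiles whose union is a dyadic rectangle, the chain cuts this rectangle in the other direction instead. The stationary distribution is uniform.

Cannon, Levin, and Stauffer~\cite{cls} proved that the relaxation time of this chain is $O(n^{\log 17})$ and $\Omega(n^{2\log\phi})$, and that its mixing time is $O(n^{1+\log 17})$. Here $\phi$ is the golden ratio and $\log$ is the logarithm to base $2$. We improve all three bounds.

\begin{thm}\label{thm:upper}
For dyadic tilings of size $n$, the relaxation time and the mixing time of the edge-flip chain are both $O(n^{\log 5.5})$, and hence $O(n^{2.46})$.
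\end{thm}

\begin{thm}\label{thm:lower}
Both times are $\Omega(n^{\log 4.6})$, and hence $\Omega(n^{2.20})$.
\end{thm}

Our third result shows that a single exponent governs the two times.

\begin{thm}\label{thm:exponent}
The edge-flip chain satisfies $\tmix=\Theta(\trel)$. Moreover, there is a constant $z\in[\log 4.6,\log 5.5]$ such that $\trel=n^{z+o(1)}$ and $\tmix=n^{z+o(1)}$.
\end{thm}

In particular, the chain has no cutoff (see~\cite[Chapter 18]{lpw}). We do not determine the value of $z$, nor whether the factor $n^{o(1)}$ can be replaced by a constant.

\medskip\noindent
{\bf Related work.}
Dyadic tilings were counted by Lagarias, Spencer, and Vinson~\cite{lsv}. Janson, Randall, and Spencer~\cite{jrs} encoded them by labelled trees, proved that the edge-flip chain is irreducible, and asked for its mixing time. Cannon, Miracle, and Randall~\cite{cmr} gave each tiling weight $\lambda^{\text{total edge length}}$, and showed that mixing takes $O(n^2\log n)$ steps for $\lambda<1$ and exponential time for $\lambda>1$. By Theorem~\ref{thm:lower}, mixing at the critical point $\lambda=1$ is polynomially slower than at any $\lambda<1$. We know of no earlier improvement on the bounds of~\cite{cls}.

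Recursive decomposition is a standard route to Poincar\'e and log-Sobolev inequalities; see~\cite{jstv}. For triangulations of a convex polygon, Eppstein and Frishberg~\cite{ef} and Alev, Frishberg, Sarantis, and Tetali~\cite{afst} used flows between the pieces so that the losses at successive scales add rather than multiply. Our first step follows the same principle. Obtaining an exponent from multiplicative inequalities for resistances goes back to the work of Barlow and Bass on the Sierpi\'nski carpet~\cite{bb}.

\medskip\noindent
{\bf Proof ideas.}
Let $R_k$ be the resistance between the uniform distributions on tilings with and without a vertical bisector. We first bound the relaxation and mixing times by sums of the $R_j$. For the mixing time we use a different log-Sobolev inequality at each stage of the decay of entropy, in the spirit of Davies and Simon~\cite{ds}. This avoids the extra factor $n$ in~\cite{cls}.

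To estimate $R_k$ we build a flow and a test function. Each is assembled from smaller copies of itself in the left and right halves of the square and in the top and bottom halves. The two contributions overlap on tilings with both bisectors. An exact commutation relation controls the overlap and leads to linear recursions that can be checked by hand.

Finally, we compare $R_{k+l}$ with $R_k$ by cutting the tree of a tiling after $k$ levels. The truncated tree is not uniformly distributed. The main technical step, deferred to Section~\ref{sec:compare}, shows that this change of distribution alters the resistance by only a constant factor.

\section{Background}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

\subsection{Dyadic Tilings}\label{sec:tilings}

Let $\Omega_k$ be the set of dyadic tilings of size $2^k$ and $\mu_k$ the uniform distribution on it. For $U\subseteq\Omega_k$, let $\mu_U$ be uniform on $U$. If a dyadic rectangle is a union of $2^j$ tiles, we identify its tiling with an element of $\Omega_j$ by rescaling. For $x,y\in\Omega_{k-1}$, write $x|y$ for the tiling with left half $x$ and right half $y$, and $x/y$ for the tiling with top half $x$ and bottom half $y$. Set
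\[
V_k=\{x|y:x,y\in\Omega_{k-1}\},\qquad H_k=\{x/y:x,y\in\Omega_{k-1}\},\qquad N_k=\Omega_k\setminus V_k,
\]
and $V_0=H_0=\emptyset$. Thus $V_k$ and $H_k$ are the tilings with a vertical and a horizontal bisector, respectively.

A tiling lies outside $V_k$ exactly when it has a tile of full width, which we call a \emph{strut}. It lies outside $H_k$ exactly when it has a tile of full height. Two such tiles would overlap, so $\Omega_k=V_k\cup H_k$ for $k\ge1$. Also, $x|y\in H_k$ if and only if $x,y\in H_{k-1}$, and $x/y\in V_k$ if and only if $x,y\in V_{k-1}$.

Let $p_k=\mu_k(V_k)=\mu_k(H_k)$, so that $p_0=0$ and $p_k=|\Omega_{k-1}|^2/|\Omega_k|$. The facts above give the recurrence of~\cite{lsv} in the form
\begin{equation}\label{eq:rec}
\mu_k(V_k\cap H_k)=p_kp_{k-1}^2=2p_k-1,\qquad\text{that is,}\qquad p_k=\frac1{2-p_{k-1}^2}.
\end{equation}
Put $p=1/\phi=0.618\ldots$, so that $p+p^2=1$, and put $\rho=2p^3=0.472\ldots$. The map $t\mapsto 1/(2-t^2)$ fixes $p$, and its derivative on $[0,p]$ lies in $[0,\rho]$. Hence, for $k\geq 1$,
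\begin{equation}\label{eq:pk}
1/2\le p_k\le p\qquad\text{and}\qquad p-p_k\le\rho^k.
\end{equation}

\begin{lem}\label{lem:struts}
Let $Z(x)$ be the number of struts of $x$, and let $k\ge1$. Then $\mu_k(Z=2)\le(2p^2)^{k-1}$. Moreover, if $s=(2p)^{-k}/20$, then $\mu_j(e^{sZ})\le2$ for all $j\le k$.
\end{lem}
\begin{proof}
For $j\ge1$, the function $Z$ vanishes off $H_j$ and satisfies $Z(x/y)=Z(x)+Z(y)$. So $Z$ is even on $\Omega_j$, and $\mu_j(Z=2)=2p_jp_{j-1}\mu_{j-1}(Z=2)$ for $j\ge2$. This proves the first claim.

Next, $u_j=\mu_j(e^{sZ})-1$ satisfies $u_0\le0.1(2p)^{-k}$ and
$u_j=p_j((1+u_{j-1})^2-1)\le2p\,u_{j-1}e^{u_{j-1}/2}$.
Since $\exp(0.1/(2p-1))<2$, induction gives $u_j\le0.2(2p)^{j-k}$ for $j\le k$.
\end{proof}

We use the tree encoding of~\cite{jrs}. The \emph{tree} of $x\in\Omega_k$ has the unit square as its root, at height $k$. A vertex of height $j\ge1$ is a dyadic rectangle made of $2^j$ tiles. If its tiling is in $V_j$, it is labelled $\lV$ and its children are its left and right halves. Otherwise it is labelled $\lN$ and its children are its top and bottom halves. The vertices of height $0$ are the tiles and have no label. By induction on $k$, this is a bijection from $\Omega_k$ to the labellings in which no $\lN$ vertex has two $\lV$ children.

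For $q=(q_1,\dots,q_k)$, define a distribution $\mu^q$ on $\Omega_k$ by labelling from the top down. The root is $\lV$ with probability $q_k$. Given the labels above height $j$, the sibling pairs at height $j$ are independent. Two siblings are independently $\lV$ with probability $q_j$, conditioned on not both being $\lV$ if their parent is $\lN$. The choice $q=(p_1,\dots,p_k)$ gives $\mu_k$.

\subsection{Markov Chains}

Let $P$ be a lazy, irreducible, symmetric transition matrix, with uniform stationary distribution $\mu$. Its Dirichlet form is $\mcE(f)=\frac12\sum_{x,y}\mu(x)P(x,y)(f(x)-f(y))^2$. The relaxation time is the inverse of the spectral gap, $\trel=\sup_f\Var(f)/\mcE(f)$. All such suprema are over nonconstant $f$. The mixing time $\tmix$ is the first time at which the chain is within total variation distance $1/4$ of $\mu$ from every starting state. By~\cite[Chapter 12]{lpw},
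\begin{equation}\label{eq:relmix}
\tmix\ge(\trel-1)\ln2.
\end{equation}

For $g\ge0$, let $\Ent(g)=\mu(g\ln g)-\mu(g)\ln\mu(g)$. Pinsker's inequality says that a distribution with density $g$ is within total variation distance $\sqrt{\Ent(g)/2}$ of $\mu$. We also use the standard entropy inequality, valid for every function $W$:
\begin{equation}\label{eq:entineq}
\mu(gW)\le\Ent(g)+\mu(g)\ln\mu(e^W).
\end{equation}
The next lemma is a version of an inequality of Miclo~\cite{miclo}.

\begin{lem}\label{lem:miclo}
For every $g\ge0$, we have $\Ent(Pg)\le\Ent(g)-\mcE(\sqrt g)$.
\end{lem}
\begin{proof}
Let $\psi(u)=u\ln u$. For $|t|\le1$ we have $\psi(1+t)+\psi(1-t)\ge t^2\ge1-\sqrt{1-t^2}$. By scaling,
\[
\psi\Big(\frac{u+u'}2\Big)\le\frac{\psi(u)+\psi(u')}2-\frac14\big(\sqrt u-\sqrt{u'}\big)^2 .
\]
The matrix $Q=2P-I$ is symmetric and stochastic, and $Pg(x)=\sum_yQ(x,y)\frac{g(x)+g(y)}2$. Apply Jensen's inequality and the bound above, and average over $x$.
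\end{proof}

\section{The Edge-Flip Markov Chain $\M_k$}

Let $n=2^k$, and let $\M_k$ be the edge-flip chain on $\Omega_k$. From now on an \emph{edge} is an edge of its transition graph. This is a pair $e=(e^-,e^+)$ of tilings that agree outside a dyadic rectangle of area $2/n$, called the \emph{site} of $e$, which is cut horizontally in $e^-$ and vertically in $e^+$. The chain crosses each edge at the current state with probability $1/(2n)$. It is lazy~\cite{cls} and irreducible~\cite{jrs}.

Write $\nabla f(e)=f(e^+)-f(e^-)$. For functions $\xi,\eta$ on the edges of $\Omega_k$, and for $U\subseteq\Omega_k$, let
\[
\langle\xi,\eta\rangle=\frac1{|\Omega_k|}\sum_e\xi(e)\eta(e),\qquad
\D_U(f)=\frac1{|U|}\sum_{e:\;e^-,e^+\in U}\nabla f(e)^2 .
\]
Put $\D(f)=\D_{\Omega_k}(f)=\|\nabla f\|^2$, so that $\mcE(f)=\D(f)/(2n)$. Our main object is the resistance
\[
R_k=\sup_f\frac{\big(\mu_{V_k}(f)-\mu_{N_k}(f)\big)^2}{\D(f)},\qquad k\ge1 .
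\]

\subsection{Reduction to the Resistance}

Let $\mathcal U_k=\{\Omega_j,V_j,N_j:1\le j\le k\}$. Let $\tau_k$ and $\kappa_k$ be the smallest constants such that
\begin{equation}\label{eq:func}
\Var_U(f)\le\tau_k\D_U(f)\qquad\text{and}\qquad\Ent_U(f^2)\le\kappa_k\D_U(f)
\end{equation}
for all $U\in\mathcal U_k$ and all $f$, where variance and entropy are taken under $\mu_U$. By tensorization~\cite{dsc}, both inequalities hold with the same constants on Cartesian products of members of $\mathcal U_k$.

\begin{prop}\label{prop:reduce}
We have $\tau_k\le C\sum_{j\le k}R_j$ and $\kappa_k\le C\sum_{j\le k}(k-j+1)R_j$. Moreover,
\[
cnR_k\le\trel\le Cn\sum_{j\le k}R_j\qquad\text{and}\qquad\tmix\le Cn\sum_{j\le k}(k-j+1)^2R_j .
\]
\end{prop}
\begin{proof}
For $k\ge2$, split $\Omega_k$ into the four cells
\[
V_k,\qquad N_{k-1}/N_{k-1},\qquad N_{k-1}/V_{k-1},\qquad V_{k-1}/N_{k-1}.
\]
The last three make up $N_k$. Each cell is a product of two members of $\mathcal U_{k-1}$ and has probability at least $(1-p)^2/2>1/14$. Let $U\in\{\Omega_k,V_k,N_k\}$, and condition $\mu_U$ on the cell. Different cells contain different edges. So the mean conditional variance of $f$ is at most $\tau_{k-1}\D_U(f)$, and the mean conditional entropy of $f^2$ is at most $\kappa_{k-1}\D_U(f)$. It remains to bound the contributions between cells.

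\emph{Variance.} Fix the top half in $N_{k-1}$, apply the definition of $R_{k-1}$ to the bottom half, and average. This shows that the squared difference of the means of $f$ on $N_{k-1}/N_{k-1}$ and $N_{k-1}/V_{k-1}$ is at most
\[
R_{k-1}\D_{N_{k-1}/\Omega_{k-1}}(f)\le CR_{k-1}\D_{N_k}(f).
\]
The same holds for $V_{k-1}/N_{k-1}$. When $U=\Omega_k$, we also use the definition of $R_k$ to compare the means on $V_k$ and $N_k$. Hence $\tau_k\le\tau_{k-1}+C(R_{k-1}+R_k)$, which gives the bound on $\tau_k$. The bounds on $\trel$ follow from $\trel\le2n\tau_k$ and $\Var(f)\ge p_k(1-p_k)(\mu_{V_k}(f)-\mu_{N_k}(f))^2$.

\emph{Entropy.} Let $G=\mu_U(f^2\mid\text{cell})^{1/2}$. Then $\max G^2\le14\mu_U(G^2)$. Also $\Var_U(G)\le\Var_U(f)$, because $\mu_U(G^2)=\mu_U(f^2)$ and $\mu_U(G)\ge|\mu_U(f)|$. Therefore
\[
\Ent_U(G^2)\le\frac{\Var_U(G^2)}{\mu_U(G^2)}\le\frac{4\max G^2}{\mu_U(G^2)}\Var_U(G)\le56\,\tau_k\D_U(f).
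\]
So $\kappa_k\le\kappa_{k-1}+56\tau_k$, which gives the bound on $\kappa_k$.

\emph{Mixing.} For $1\le m\le k$, partition $\Omega_k$ according to the labels on the top $m$ levels of the tree. Each part is a product of members of $\mathcal U_{k-m+1}$. By the top-down description of $\mu_k$, each part has probability at least $\exp(-C_02^m)$, for an absolute constant $C_0$. Thus every probability density $g$ satisfies
\[
\Ent(g)\le C_02^m+\kappa_{k-m+1}\D(\sqrt g).
\]
For $m=k$ the parts are single tilings, so $\Ent(g)\le C_02^k$.

Let $g$ be the density of the chain at some time. By Lemma~\ref{lem:miclo}, as long as $\Ent(g)\ge C_02^{m+1}$, each step multiplies the entropy by at most $1-1/(4n\kappa_{k-m+1})$. So the entropy falls from $C_02^{m+2}$ to $C_02^{m+1}$ within $Cn\kappa_{k-m+1}$ steps. Once it is at most $4C_0$, Lemma~\ref{lem:miclo} and~\eqref{eq:func} bring it below $1/8$ in $Cn\kappa_k$ further steps. Pinsker's inequality now gives $\tmix\le Cn\sum_{j\le k}\kappa_j$.
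\end{proof}

\subsection{Lifting Functions on Edges}

An edge $e$ of $\Omega_{k-1}$ and a tiling $y\in\Omega_{k-1}$ give two edges $e|y$ and $y|e$ of $\Omega_k$. Every edge with both ends in $V_k$ arises in this way exactly once. Likewise, the edges inside $H_k$ are those of the form $e/y$ and $y/e$. For a weight $w:\Omega_{k-1}\to[0,\infty)$ and a function $\xi$ on the edges of $\Omega_{k-1}$, define
\[
v_w\xi(e|y)=v_w\xi(y|e)=w(y)\xi(e),\qquad h_w\xi(e/y)=h_w\xi(y/e)=w(y)\xi(e),
\]
and let $v_w\xi$ and $h_w\xi$ vanish on all other edges. We drop the subscript when $w\equiv1$, and we use the same letters for every $k$. Adjoints are taken with respect to $\langle\cdot,\cdot\rangle$. For example, if $\eta$ is a function on the edges of $\Omega_k$, then
\[
h^*\eta(e)=\frac{|\Omega_{k-1}|}{|\Omega_k|}\sum_{y\in\Omega_{k-1}}\big(\eta(e/y)+\eta(y/e)\big).
\]
All these operators preserve nonnegativity. Directly from the definitions,
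\begin{equation}\label{eq:iso}
v_w^*v_{w'}=h_w^*h_{w'}=2p_k\,\mu_{k-1}(ww')\,I .
\end{equation}

\begin{lem}\label{lem:commute}
Let $k\ge2$. For functions $\xi,\eta$ on the edges of $\Omega_{k-1}$, we have $\langle v\xi,h\eta\rangle=p_k\langle h^*\xi,v^*\eta\rangle$. Equivalently, $h^*v=p_kvh^*$ and $v^*h=p_khv^*$.
\end{lem}
\begin{proof}
Only edges inside $V_k\cap H_k$ contribute. Such an edge consists of an edge $e$ of $\Omega_{k-2}$ in one quadrant and arbitrary tilings of the other three. The value of $v\xi$ depends only on $e$, on the row containing $e$, and on the other tiling in its column. The value of $h\eta$ depends only on $e$, on the column containing $e$, and on the other tiling in its row. For fixed $e$ the sum therefore factorizes, and the opposite quadrant contributes a factor $|\Omega_{k-2}|$. We obtain
\[
\langle v\xi,h\eta\rangle=\frac{|\Omega_{k-2}|}{|\Omega_k|}\sum_e\Big(\frac{|\Omega_{k-1}|}{|\Omega_{k-2}|}\Big)^2h^*\xi(e)\,v^*\eta(e)=p_k\langle h^*\xi,v^*\eta\rangle.\qedhere
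\]
\end{proof}

Iterating this relation leads to the bilinear forms
\[
[\xi,\eta]_r=\langle(h^*)^r\xi,(v^*)^r\eta\rangle,\qquad r\ge0 .
\]
For functions on the edges of $\Omega_k$, we set $[\xi,\eta]_r=0$ when $r\ge k$.

\begin{lem}\label{lem:forms}
Let $\xi,\eta\ge0$ be functions on the edges of $\Omega_{k-1}$. Let $w,w'$ be weights of mean at most $\sigma$, with $w\le\lambda$ on $H_{k-1}$ and $w'\le\lambda$ on $V_{k-1}$. Then
\begin{align*}
[v_w\xi,h_{w'}\eta]_r&\le\lambda^2p^{2r+1}[\xi,\eta]_{r+1}&&(r\ge0),\\
\max\big\{[v_w\xi,v_w\eta]_r,\;[h_{w'}\xi,h_{w'}\eta]_r\big\}&\le2\sigma\lambda p^{r+1}[\xi,\eta]_r&&(r\ge1),\\
[h_{w'}\xi,v_w\eta]_r&\le4\sigma^2p^2[\xi,\eta]_{r-1}&&(r\ge1).
\end{align*}
\end{lem}
\begin{proof}
If $e|y$ or $y|e$ lies inside $H_k$, then $y\in H_{k-1}$. So $v_w\xi\le\lambda v\xi$ on edges inside $H_k$, and similarly $h_{w'}\eta\le\lambda h\eta$ on edges inside $V_k$. With Lemma~\ref{lem:commute}, this proves the case $r=0$.

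For $1\le r<k$, the same observation, Lemma~\ref{lem:commute}, and~\eqref{eq:iso} give the pointwise bounds
\begin{align*}
(h^*)^rv_w\xi&\le\lambda p^r\,v(h^*)^r\xi,&(v^*)^rv_w\eta&\le2p\sigma\,(v^*)^{r-1}\eta,\\
(h^*)^rh_{w'}\xi&\le2p\sigma\,(h^*)^{r-1}\xi,&(v^*)^rh_{w'}\eta&\le\lambda p^r\,h(v^*)^r\eta .
\end{align*}
Take the inner product of a bound in the left column with a bound in the right column. For the first claim, apply Lemma~\ref{lem:commute} once more.
\end{proof}

\section{Upper bound on the mixing time of $\M_k$}

We say that a function $\xi$ on the edges of $\Omega_k$ \emph{represents} $g:\Omega_k\to\mathbb R$ if $\langle\xi,\nabla f\rangle=\mu_k(gf)$ for all $f$. In other words, $\xi$ is a flow with net inflow $g$.

Let $\alpha_1=\beta_1=1/2$ on the only edge of $\Omega_1$. For $k\ge2$, write $t=p_{k-1}$, take the weights $w=(t+\one_{H_{k-1}})/2$ and $w'=(t+\one_{V_{k-1}})/2$, and define
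\begin{gather*}
X_k=v_w\beta_{k-1},\qquad Y_k=h_{w'}\alpha_{k-1},\\
\alpha_k=\frac{(1-p_k)X_k+p_kY_k}{t^2},\qquad\beta_k=\frac{p_kX_k+(1-p_k)Y_k}{t^2}.
\end{gather*}
All these functions are nonnegative.

\begin{lem}\label{lem:flow}
The flow $\alpha_k$ represents $\one_{V_k}-p_k$, and $\beta_k$ represents $p_k-\one_{H_k}$.
\end{lem}
\begin{proof}
The case $k=1$ is immediate. For $k\ge2$ and a tiling in $V_k$, let $I$ and $J$ indicate that its left and right halves lie in $H_{k-1}$. By induction, $X_k$ represents the function that vanishes off $V_k$ and equals
\[
(t-I)\frac{t+J}2+\frac{t+I}2(t-J)=t^2-IJ
\]
on $V_k$. This function is $\one_{V_k}(t^2-\one_{H_k})$. Similarly, $Y_k$ represents $\one_{H_k}(\one_{V_k}-t^2)$.

So the function represented by $\alpha_k$ equals $1-p_k$ on $V_k\setminus H_k$ and $-p_k$ on $H_k\setminus V_k$. On $V_k\cap H_k$ it equals $(2p_k-1)(1-t^2)/t^2$, which is $1-p_k$ by~\eqref{eq:rec}. The computation for $\beta_k$ is symmetric.
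\end{proof}

\begin{prop}\label{prop:upper}
For all $k\ge1$, we have $R_k\le C\,(2.75)^k$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:flow}, $p_k(1-p_k)(\mu_{V_k}(f)-\mu_{N_k}(f))=\langle\alpha_k,\nabla f\rangle$. The Cauchy--Schwarz inequality gives $R_k\le C\|\alpha_k\|^2$. For a given $k\ge2$, put
\[
a_r=\max\{[X_k,X_k]_r,[Y_k,Y_k]_r\},\qquad b_r=[X_k,Y_k]_r,\qquad d_r=[Y_k,X_k]_r,
\]
and let $a_r',b_r',d_r'$ be the same quantities for $k+1$.

By~\eqref{eq:pk}, we have $\alpha_k\le(1+o(1))(X_k+\phi Y_k)$ and $\beta_k\le(1+o(1))(\phi X_k+Y_k)$ as $k\to\infty$. The weights $w,w'$ have mean at most $p$ and second moment at most $p(1+3p)/4$, and they are bounded by $(1+p)/2=1/(2p)$. Apply~\eqref{eq:iso} and Lemma~\ref{lem:forms} with $\sigma=p$ and $\lambda=1/(2p)$. Up to a factor $1+o(1)$ that does not depend on $r$, we get
\begin{align*}
a_0'&\le\tfrac12p^2(1+3p)\big((1+\phi^2)a_0+\phi b_0+\phi d_0\big),\\
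a_r'&\le p^{r+1}\big((1+\phi^2)a_r+\phi b_r+\phi d_r\big)&&(r\ge1),\\
b_r'&\le\tfrac14p^{2r-1}\big(2\phi a_{r+1}+\phi^2b_{r+1}+d_{r+1}\big)&&(r\ge0),\\
d_r'&\le4p^4\big(2\phi a_{r-1}+b_{r-1}+\phi^2d_{r-1}\big)&&(r\ge1),
\end{align*}
and $d_0'=b_0'$. The right-hand sides define a linear map with nonnegative coefficients. The table lists a positive vector, together with upper bounds on the factors by which this map multiplies its entries.
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{vector}}&\multicolumn{3}{c}{\text{factor}}\\
r&a_r&b_r&d_r&a_r&b_r&d_r\\\hline
0&1&0.44&0.44&2.749&2.720&2.720\\
1&0.515&0.10&1.03&2.739&2.590&2.736\\
2&0.20&0.03&0.95&2.726&2.473&2.742\\
\ge3&0.20\,(3/4)^{r-2}&0.03\,(3/4)^{r-2}&0.95\,(3/4)^{r-2}&1.685&1.529&2.592
\end{array}
\]
(In the last row the factors are nonincreasing in $r$, so it is enough to check $r=3$.)

Choose $k_0$ so that the factor $1+o(1)$ is at most $2.75/2.749$ for $k\ge k_0$. At $k=k_0$, only finitely many of the $a_r,b_r,d_r$ are nonzero, so they are bounded by a constant multiple of the vector. By induction, for every $k\ge k_0$ they are bounded by $C(2.75)^k$ times the vector. In particular, $\|\alpha_k\|^2\le Ca_0\le C(2.75)^k$.
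\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Propositions~\ref{prop:reduce} and~\ref{prop:upper} give
\begin{equation}\label{eq:apriori}
\tau_k+\kappa_k\le C(2.75)^k,
\end{equation}
and show that $\trel$ and $\tmix$ are at most $Cn(2.75)^k=Cn^{\log5.5}$.
\end{proof}

\section{Lower bound on the mixing time of $\M_k$}

The test function in~\cite{cls} is $\one_{V_k}$. We use one that changes gradually across $V_k\cap H_k$. Let $F_1=\one_{V_1}$. For $k\ge2$, let $F_k=(1+\Phi_k-\Psi_k)/2$, where
\begin{align*}
\Phi_k(x/y)&=F_{k-1}(x)F_{k-1}(y),&\Phi_k&=1\text{ off }H_k,\\
\Psi_k(x|y)&=(1-F_{k-1}(x))(1-F_{k-1}(y)),&\Psi_k&=1\text{ off }V_k .
\end{align*}

\begin{lem}\label{lem:test}
The function $F_k$ takes values in $[0,1]$, equals $0$ off $V_k$, and equals $1$ off $H_k$. Reflection in the diagonal of the square turns $F_k$ into $1-F_k$, so $\mu_k(F_k)=1/2$. For $k\ge2$,
\[
\nabla F_k=\tfrac12\big(v_{1-F_{k-1}}+h_{F_{k-1}}\big)\nabla F_{k-1}\ge0 .
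\]
\end{lem}
\begin{proof}
We use induction. The range is clear, and the reflection exchanges $\Phi_k$ and $\Psi_k$. A tiling outside $V_k$ has the form $x/y$ with $x$ or $y$ outside $V_{k-1}$. There $\Phi_k=0$ and $\Psi_k=1$, so $F_k=0$. By reflection, $F_k=1$ off $H_k$.

We claim that $\nabla\Phi_k=h_{F_{k-1}}\nabla F_{k-1}$. This is clear for edges with both ends in $H_k$, and for edges with neither end in $H_k$. If an edge $e$ has exactly one end in $H_k$, then its site has full height. In that case $e^-=x/y$, where $x$ and $y$ both have a tile of full height. So $F_{k-1}(x)=F_{k-1}(y)=1$, and $\Phi_k=1$ at both ends of $e$. This proves the claim. Symmetrically, $\nabla\Psi_k=-v_{1-F_{k-1}}\nabla F_{k-1}$.
\end{proof}

\begin{lem}\label{lem:moment}
Let $s_k=\mu_k(F_k^2)=\mu_k((1-F_k)^2)$. Then $s_k\le0.486$ for all large $k$.
\end{lem}
\begin{proof}
Let $t=p_{k-1}$, and condition on $V_k\cap H_k$. The top and bottom halves are then independent and uniform in $V_{k-1}$. So $\Phi_k$ has conditional mean $1/(4t^2)$ and conditional second moment $s_{k-1}^2/t^2$. Since $\Psi_k$ has the same conditional law, $F_k$ has conditional mean $1/2$, and its conditional variance is at most that of $\Phi_k$. Hence
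\[
s_k\le1-p_k+p_kt^2\Big(\frac14+\frac{s_{k-1}^2}{t^2}-\frac1{16t^4}\Big).
\]
Thus $s=\limsup s_k$ satisfies $s-ps^2\le p^2+p^3/4-1/(16p)<0.34$. Also $s\le1/2$, because $F_k^2\le F_k$. The function $u-pu^2$ is increasing on $[0,1/2]$ and exceeds $0.34$ at $u=0.486$. So $s<0.486$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G_k(r)=[\nabla F_k,\nabla F_k]_r$. Expand $\nabla F_{k+1}$ using Lemma~\ref{lem:test}, and apply~\eqref{eq:iso}, Lemma~\ref{lem:moment}, and Lemma~\ref{lem:forms} with $\sigma=1/2$ and $\lambda=1$. For large $k$ this gives
\begin{align*}
G_{k+1}(0)&\le0.486\,p\,G_k(0)+\tfrac12p\,G_k(1),\\
G_{k+1}(r)&\le\tfrac14\big(p^2G_k(r-1)+2p^{r+1}G_k(r)+p^{2r+1}G_k(r+1)\big)\qquad(r\ge1).
\end{align*}
Consider the vector with entry $1$ at $r=0$ and entries $0.43\cdot3^{1-r}$ at $r\ge1$. The linear map on the right multiplies its entries at $r=0$, $r=1$, and $r\ge2$ by at most
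\[
0.701\,p<0.434,\qquad\frac14\Big(\frac{p^2}{0.43}+2p^2+\frac{p^3}3\Big)<0.433,\qquad\frac14\Big(3p^2+2p^3+\frac{p^5}3\Big)<0.413,
\]
respectively. All three numbers are less than $1/2.3$. As in Proposition~\ref{prop:upper}, induction gives $\D(F_k)=G_k(0)\le C(2.3)^{-k}$.

By Lemma~\ref{lem:test}, $\mu_{V_k}(F_k)-\mu_{N_k}(F_k)=1/(2p_k)\ge1/2$. Therefore
\begin{equation}\label{eq:Rlower}
R_k\ge c\,(2.3)^k .
\end{equation}
Proposition~\ref{prop:reduce} now gives $\trel\ge cn^{\log4.6}$, and the bound on $\tmix$ follows from~\eqref{eq:relmix}.
\end{proof}

\section{The mixing exponent of $\M_k$}

We first describe how a flip changes the tree of a tiling.

\begin{lem}\label{lem:flip}
Let $e$ be an edge of $\Omega_k$. Its site $S_1$ is a vertex of the tree of $e^-$, with label $\lN$. In that tree, let $S_i$ be the ancestor of $S_1$ at height $i$, and let $S_i'$ be the sibling of $S_i$. Define the \emph{reach} $m=m(e)$ to be the largest $m\le k$ such that, for all $1\le i<m$, the vertex $S_{i+1}$ is labelled $\lN$ and $S_i'$ is labelled $\lV$. Then:
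\begin{enumerate}
\item[(a)] $m\ge i$ if and only if the struts of the tiling of $S_i$ in $e^-$ are exactly the two tiles in $S_1$.
\item[(b)] In the tree of $e^+$, the vertex $S_m$ is labelled $\lV$. For $1\le i<m$, the vertices $S_i$ and $S_i'$ are replaced by the left and right halves of $S_{i+1}$, both labelled $\lN$. All other vertices of positive height are the same rectangles in the two trees and have the same labels.
\end{enumerate}
\end{lem}
\begin{proof}
For the first assertion, we show that if a vertex $Q$ of $e^-$ strictly contains $S_1$, then a child of $Q$ contains $S_1$. If $Q$ is labelled $\lV$, then $S_1$ does not have full width in $Q$, so it lies in a child. Suppose that $Q$ is labelled $\lN$ and that $S_1$ has full height in $Q$. After the flip, $Q$ has no horizontal bisector, so it has a vertical one. This bisector avoids the interior of $S_1$, so it was present before the flip. That is a contradiction, so again $S_1$ lies in a child.

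Part (a) holds because a vertex is labelled $\lV$ exactly when its tiling has no strut.

By (a), the flip removes all struts of $S_m$, which becomes $\lV$. For $i<m$, the left and right halves of $S_{i+1}$ each have one of the two new tiles as a strut, so they are cut horizontally. For $i\geq2$, the resulting pieces are the left and right halves of $S_i$ and the two former children of $S_i'$. This describes the new tree inside $S_m$. Finally, if $m<k$, then $S_{m+1}$ is labelled $\lV$ or $S_m'$ is labelled $\lN$. Keeping all other labels therefore gives a valid labelling, which must be the tree of $e^+$.
\end{proof}

Call $q=(q_1,\dots,q_k)$ \emph{admissible} if $p_j\le q_j\le p$ for all $j$. With $\mu^q$ as in Section~\ref{sec:tilings}, define
\[
\D^q(f)=\sum_e\mu^q(e^-)\nabla f(e)^2,\qquad R^q=\sup_f\frac{\big(\mu^q(f\mid V_k)-\mu^q(f\mid N_k)\big)^2}{\D^q(f)} .
\]

\begin{thm}\label{thm:compare}
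For all $k\ge1$ and all admissible $q$, we have $cR_k\le R^q\le CR_k$.
\end{thm}

We prove this in Section~\ref{sec:compare}. It lets us relate the resistances at different sizes.

\begin{prop}\label{prop:scales}
For $k,l\ge1$, we have $R_{k+l}\ge c(2p^2)^{-l}R_k$. If $k\ge2$, then also
\[
R_{k+l}\le C_1kR_k\sum_{j\le l+2}R_j
\]
for an absolute constant $C_1$.
\end{prop}
\begin{proof}
Let $\pi:\Omega_{k+l}\to\Omega_k$ keep the labels on the top $k$ levels of the tree. The tiles of $\pi(x)$ are the vertices of $x$ at height $l$. The map $\pi$ preserves the root label and sends $\mu_{k+l}$ to $\mu^q$, where $q_j=p_{j+l}$. This $q$ is admissible. The fibre $\pi^{-1}(y)$ is a product with one factor for each vertex of $y$ at height $1$. The factor is $V_{l+1}$ or $N_{l+1}$, according to the label of that vertex.

\emph{Lower bound.} Let $F:\Omega_k\to\mathbb R$, and let $e$ be an edge of $\Omega_{k+l}$. If $m(e)\le l$, then $\pi(e^-)=\pi(e^+)$ by Lemma~\ref{lem:flip}. Otherwise $(\pi(e^-),\pi(e^+))$ is an edge of $\Omega_k$ with site $S_{l+1}$. In that case the tiling of $S_{l+1}$ in $e^-$ has exactly two struts, and these determine the site of $e$. By Lemma~\ref{lem:struts},
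\[
\D(F\circ\pi)\le\mu_{N_{l+1}}(Z=2)\,\D^q(F)\le C(2p^2)^l\D^q(F).
\]
So $R_{k+l}\ge c(2p^2)^{-l}R^q$, and Theorem~\ref{thm:compare} gives the claim.

\emph{Upper bound.} Let $f:\Omega_{k+l}\to\mathbb R$, and let $F(y)$ be the mean of $f$ on $\pi^{-1}(y)$. Let $e$ be an edge of $\Omega_k$, and let $Q$ be the parent of its site in the tree of $e^-$. By Lemma~\ref{lem:flip}, $Q$ is a union of two vertices of height $1$ in each of $e^-$ and $e^+$. The other vertices of height $1$ agree, and so do their labels. Hence
\[
\pi^{-1}(e^\pm)=O_e\times U_e^\pm,
\]
where $O_e$ is a set of tilings of the complement of $Q$, and $U_e^\pm\subseteq\Omega_{l+2}$ are sets of tilings of $Q$, each of probability at least $1/14$.

The squared difference of the means of a function on two such sets is at most $C$ times its variance on $\Omega_{l+2}$. So
\[
\nabla F(e)^2\le\frac{C\tau_{l+2}}{|O_e|}\sum_{o\in O_e}\D_{\Omega_{l+2}}\big(f(o,\cdot)\big),\qquad\text{while}\qquad\mu^q(e^-)\le\frac{|O_e|\,|\Omega_{l+2}|}{|\Omega_{k+l}|}.
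\]
Multiply these bounds and sum over $e$. A given edge of $\Omega_{k+l}$ appears at most $8k$ times in the result. Indeed, at most $k$ dyadic rectangles with the area of $Q$ contain its site. Once $Q$ is chosen, $o$ is determined. Then $e$ is determined by its restriction to $Q$, which is one of the $8$ edges of $\Omega_2$: this restriction determines $U_e^-$, and $e^-=\pi(o,u)$ for any $u\in U_e^-$.

We conclude that $\D^q(F)\le Ck\tau_{l+2}\D(f)$, and so $R_{k+l}\le Ck\tau_{l+2}R^q$. Now apply Theorem~\ref{thm:compare} and Proposition~\ref{prop:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
By Proposition~\ref{prop:scales}, $R_j\le C(2p^2)^{k-j}R_k$ for $j\le k$. Since $2p^2<1$, each sum in Proposition~\ref{prop:reduce} is at most $CR_k$. With~\eqref{eq:relmix}, this gives
\[
\trel=\Theta(nR_k)\qquad\text{and}\qquad\tmix=\Theta(nR_k).
\]

It remains to show that $R_k^{1/k}$ converges. Fix $k\ge3$ and let $\theta_k=\max\{2,(2C_1kR_k)^{1/(k-2)}\}$. Choose $A$ so that $R_i\le A\theta_k^i$ for $i\le k$. This bound extends to every $i$ by induction. For $i=k+l$ we have $l+2<i$, so Proposition~\ref{prop:scales} gives
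\[
R_{k+l}\le C_1kR_k\cdot2A\theta_k^{l+2}\le A\theta_k^{k+l}.
\]
Hence $\limsup_iR_i^{1/i}\le\theta_k$ for every $k\ge3$. By~\eqref{eq:Rlower} and Proposition~\ref{prop:upper}, $\liminf_k\theta_k=\liminf_kR_k^{1/k}$. So $R_k^{1/k}$ converges to some $\theta\in[2.3,2.75]$, and the theorem holds with $z=1+\log\theta$.
\end{proof}

\section{Comparing the resistances of tree distributions}\label{sec:compare}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We change one coordinate of $q$ at a time. Suppose that $q$ and $q'$ are admissible, differ only in coordinate $j$, and satisfy $q_i=q_i'=p_i$ for $i<j$. We will show that
\begin{equation}\label{eq:onelevel}
R^{q'}\le\big(1+C(0.9)^j\big)R^q .
\end{equation}
The hypothesis is symmetric in $q$ and $q'$, and $\prod_j(1+C(0.9)^j)$ converges. So the theorem follows by applying~\eqref{eq:onelevel} along the sequences $(p_1,\dots,p_j,q_{j+1},\dots,q_k)$, for $0\le j\le k$.

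By~\eqref{eq:pk}, $|q_j-q_j'|\le\rho^j$. If $j=k$, only the law of the root label changes, and~\eqref{eq:onelevel} is immediate. We assume from now on that $j<k$.

We will need one property of admissible $q$. The probability $\mu^q(x)$ is a product over the labelled vertices of $x$. At height $i$, a $\lV$ vertex contributes $q_i$ and an $\lN$ vertex contributes $(1-q_i)/(1-q_{i-1}^2)$, where $q_0=0$. Both numbers are bounded away from $0$ and equal $p+O(\rho^i)$. By Lemma~\ref{lem:flip}, a flip changes the number of $\lV$ labels at each height by at most one. Therefore
\begin{equation}\label{eq:ends}
\mu^q(e^+)\le C\mu^q(e^-)\qquad\text{for every edge $e$ and every admissible $q$.}
\end{equation}

\bigskip\noindent
\emph{Step 1: A kernel that sends $\mu^q$ to $\mu^{q'}$.}\\
Call the vertices of height $j+1$ \emph{blocks}. The labels at heights above $j$ have the same law under $\mu^q$ and $\mu^{q'}$. Given these labels, the tilings of the blocks are independent. The tiling of a block lies in $U=V_{j+1}$ or $U=N_{j+1}$, according to its label. Let its law be $\nu_U$ under $\mu^q$ and $\nu_U'$ under $\mu^{q'}$.

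Given also the labels of the block's two children, both laws are uniform, because $q_i=q_i'=p_i$ for $i<j$. So both laws lie between $c\mu_U$ and $C\mu_U$, and $|\nu_U'/\nu_U-1|\le C\rho^j$. With $\varepsilon=\min\{1,C\rho^j\}$, we can therefore write
\[
\nu_U'=(1-\varepsilon)\nu_U+\varepsilon\zeta_U
\]
for a probability distribution $\zeta_U\le C\mu_U$.

For a block $B$, let $K_B$ be the Markov kernel that, with probability $\varepsilon$, replaces the tiling of $B$ by a sample from $\zeta_U$. It does not change the tree above height $j$. Let $K$ apply these kernels independently in all blocks. Then $K$ preserves the root label, and $\mu^qK=\mu^{q'}$. So the numerator of $R^q$ at $Kf$ equals the numerator of $R^{q'}$ at $f$, and it suffices to prove that
\begin{equation}\label{eq:goal}
\D^q(Kf)\le\big(1+C(0.9)^j\big)\D^{q'}(f)\qquad\text{for all $f$.}
\end{equation}

\bigskip\noindent
\emph{Step 2: Only the blocks next to a flip matter.}\\
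For an edge $e$, let $T=S_{j+1}$ if $m(e)\le j+1$, and let $T=S_{j+2}$ otherwise. Call a block of $e^-$ or $e^+$ \emph{active} if it lies in $T$, and \emph{passive} otherwise. By Lemma~\ref{lem:flip}, each end of $e$ has at most two active blocks. The two ends have the same passive blocks, with the same tilings.

Retiling the passive blocks without changing their labels turns $e$ into an edge with the same site, the same reach, and the same blocks. So the product $K_{\rm pas}$ of the kernels of the passive blocks acts on edges. Let $K_{\rm act}$ be the product over the active blocks of the end in question. Then
\[
\nabla Kf=K_{\rm pas}\Delta,\qquad\text{where}\qquad\Delta(e)=K_{\rm act}f(e^+)-K_{\rm act}f(e^-).
\]
Applying $K_{\rm pas}$ to the edge weights $\mu^q(e^-)$ replaces $\nu_U$ by $\nu_U'$ in each passive block. The resulting weights differ from $\mu^{q'}(e^-)$ only through the active blocks. By Jensen's inequality,
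\begin{equation}\label{eq:jensen}
\D^q(Kf)\le(1+C\rho^j)\sum_e\mu^{q'}(e^-)\Delta(e)^2 .
\end{equation}

If $m(e)\le j$, the single active block has the same label at both ends of $e$, so $\Delta(e)=(1-\varepsilon)\nabla f(e)$. Hence $|\Delta|\le|\nabla f|+\delta$ on all edges, where
\[
\delta(e)=\one_{\{m(e)>j\}}\sum_{x\in\{e^-,e^+\}}\big|K_{\rm act}f(x)-f(x)\big| .
\]

\bigskip\noindent
\emph{Step 3: Counting flips of large reach.}\\
For a block $B$ labelled $\lN$, let $Z_B$ be the number of struts of its tiling. For a block labelled $\lV$, let $Z_B$ be the number of struts of the tiling of its left half. Fix a tiling $x$ and a block $B$ of $x$. We claim that at most $1+Z_B$ edges $e$ with $m(e)>j$ have $x$ as an end and $B$ as an active block.

If $x=e^-$, then $S_{j+1}$ is $B$ when $B$ is labelled $\lN$, and is the sibling of $B$ otherwise. By Lemma~\ref{lem:flip}(a), there is at most one such edge. If $x=e^+$, then by Lemma~\ref{lem:flip}(b) one of the two tiles in the site is counted by $Z_B$, and this tile determines the site. This proves the claim.

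Define $u_B$ by $K_Bf-f=\varepsilon u_B$. Thus $u_B$ is the $\zeta_U$-mean of $f$ over the tiling of $B$, minus $f$. For two blocks we have $K_{B'}K_Bf-f=\varepsilon(u_{B'}+K_{B'}u_B)$. Let $\E$ denote expectation under $\mu^{q'}$. The claim, Jensen's inequality, and~\eqref{eq:ends} give
\[
\sum_e\mu^{q'}(e^-)\delta(e)^2\le C\varepsilon^2\,\E\sum_B(1+Z_B)\Big(u_B^2+\sum_{B'}K_{B'}(u_B^2)\Big).
\]
Here $B'$ ranges over the blocks other than $B$ for which $B\cup B'$ is a dyadic rectangle; there are at most two. The kernel $K_{B'}$ does not change $Z_B$, and $\nu_U'K_{B'}\le C\nu_U'$. So
\begin{equation}\label{eq:error}
\sum_e\mu^{q'}(e^-)\delta(e)^2\le C\varepsilon^2\,\E\sum_B(1+Z_B)u_B^2 .
\end{equation}

\bigskip\noindent
\emph{Step 4: Bounding the error.}\\
Condition on the labels above height $j$ and on the tiling outside a block $B$. Then $f$ becomes a function $f_B$ on $U$, and $u_B=\zeta_U(f_B)-f_B$. Since $\zeta_U\le C\mu_U$, we have $\mu_U(u_B^2)\le C\,\Var_U(f_B)$.

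By Lemma~\ref{lem:struts}, $\mu_U(e^{sZ_B})\le C$ for $s=(2p)^{-j-1}/20$. Apply~\eqref{eq:entineq} with $g=u_B^2$ and $W=sZ_B$, and then use~\eqref{eq:func} and~\eqref{eq:apriori}. Since $\nu_U'\le C\mu_U$, this gives
\[
\nu_U'\big((1+Z_B)u_B^2\big)\le C(2p)^j\big(\Ent_U(u_B^2)+\Var_U(f_B)\big)\le C(5.5\,p)^j\,\D_U(f_B).
\]
Next, $\E\sum_B\D_U(f_B)\le C\D^{q'}(f)$. Indeed, an edge $e$ contributes only through the block of $e^-$ that contains its site, and its weight there is at most $C\mu^{q'}(e^-)$ because $\mu_U\le C\nu_U'$.

Substituting into~\eqref{eq:error}, and using $5.5\,p\rho^2=22p^7<0.76$, we obtain
\[
\sum_e\mu^{q'}(e^-)\delta(e)^2\le C(0.76)^j\,\D^{q'}(f).
\]
Since $\sqrt{0.76}<0.9$, the bound~\eqref{eq:jensen} and the triangle inequality in $\ell^2$ give~\eqref{eq:goal}. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afst}
V.~L. Alev, D.~Frishberg, M.~Sarantis, and P.~Tetali.
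Faster mixing for triangulations via transport flows.
arXiv:2605.02067, 2026.

\bibitem{bb}
M.~T. Barlow and R.~F. Bass.
On the resistance of the Sierpi\'nski carpet.
\emph{Proc. Roy. Soc. London Ser. A}, 431, 1990.

\bibitem{cls}
S.~Cannon, D.~A. Levin, and A.~Stauffer.
Polynomial mixing of the edge-flip Markov chain for unbiased dyadic tilings.
In \emph{APPROX/RANDOM}, 2017. arXiv:1611.03636.

\bibitem{cmr}
S.~Cannon, S.~Miracle, and D.~Randall.
Phase transitions in random dyadic tilings and rectangular dissections.
In \emph{SODA}, 2015.

\bibitem{ds}
E.~B. Davies and B.~Simon.
Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians.
\emph{J. Funct. Anal.}, 59, 1984.

\bibitem{dsc}
P.~Diaconis and L.~Saloff-Coste.
Logarithmic Sobolev inequalities for finite Markov chains.
\emph{Ann. Appl. Probab.}, 6, 1996.

\bibitem{ef}
D.~Eppstein and D.~Frishberg.
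Improved mixing for the convex polygon triangulation flip walk.
arXiv:2207.09972, 2022.

\bibitem{jrs}
S.~Janson, D.~Randall, and J.~Spencer.
Random dyadic tilings of the unit square.
\emph{Random Structures Algorithms}, 21, 2002.

\bibitem{jstv}
M.~Jerrum, J.-B. Son, P.~Tetali, and E.~Vigoda.
Elementary bounds on Poincar\'e and log-Sobolev constants for decomposable Markov chains.
\emph{Ann. Appl. Probab.}, 14, 2004.

\bibitem{lsv}
J.~C. Lagarias, J.~H. Spencer, and J.~P. Vinson.
Counting dyadic equipartitions of the unit square.
\emph{Discrete Math.}, 257, 2002.

\bibitem{lpw}
D.~A. Levin, Y.~Peres, and E.~L. Wilmer.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, 2009.

\bibitem{miclo}
L.~Miclo.
Remarques sur l'hypercontractivit\'e et l'\'evolution de l'entropie pour des cha\^ines de Markov finies.
In \emph{S\'eminaire de Probabilit\'es XXXI}. Springer, 1997.

\end{thebibliography}

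\end{document}
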